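\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Rational homology disk fillings beyond star-shaped graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Outside one explicit class of graphs, we classify the rational surface singularities whose links admit symplectic rational homology disk fillings. Besides the graphs of the singularities with rational homology disk smoothings, exactly six two-parameter families occur, and all of them have two nodes. Nonexistence is shown by lifting exceptional spheres to cyclic covers. The fillings are constructed from genus one rational open books.
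\end{abstract}
\maketitle

\section{Introduction}

Let $\G$ be a negative definite plumbing tree of spheres which is \emph{minimal}, in the sense that all framings are at most $-2$. The link $Y_\G$ of a singularity with resolution graph $\G$ carries its Milnor fillable contact structure $\xi_\G$ \cite{CNP}. If $(Y_\G,\xi_\G)$ has a symplectic filling with the rational homology of the $4$-disk (a \emph{$\Q$HD filling}), then symplectic spheres plumbed according to $\G$ can be rationally blown down \cite{FS,PSt}. A basic problem is to decide for which $\G$ such a filling exists.

The holomorphic version of the problem is solved. Stipsicz, Szab\'o and Wahl \cite{SSW} confined the possible graphs to seven families. Bhupal and Stipsicz \cite{BS} determined the star-shaped graphs of singularities with $\Q$HD smoothings, and found that for rational star-shaped graphs the symplectic answer is the same. Wahl's conjecture \cite{W}, that a graph with two or more \emph{nodes} (vertices of valency at least three) never has a $\Q$HD smoothing, was recently proved in \cite{BPSS,PSh}. The symplectic analogue of this conjecture is false: Beke, Plamenevskaya and Starkston \cite{BPS} found Stein $\Q$HD fillings for an infinite family of rational singularities which are not weighted homogeneous. The list of \cite{SSW} contains rational graphs with any number of nodes, and our aim is to determine how far the phenomenon of \cite{BPS} extends.

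We first recall the families $\cA,\cB,\cC$ of \cite{SSW}. Start from a $(-1)$-vertex $C$ with three leaves of framings $-n_1,-n_2,-n_3$, where
\[
\begin{array}{c|c|c|c}
 &\{n_1,n_2,n_3\}&d&k\\ \hline
\cA&\{3,3,3\}&3&3\\
\cB&\{2,4,4\}&2&4\\
\cC&\{2,3,6\}&1&6
\end{array}
\]
Repeatedly blow up either the current $(-1)$-vertex or an edge at it, and at the end give the last $(-1)$-vertex $E$ the framing $-1-d$. We call the sequence of blow-ups a \emph{presentation} of the resulting graph. Put $a(C)=1$, and $a=0$ on the three initial leaves. A vertex created by blowing up the edge $vw$ receives the value $a(v)+a(w)$. A vertex created by blowing up the vertex $v$ receives the value $a(v)-1$.

\begin{defn}
Let $\cE$ be the set of graphs having a presentation which ends with a vertex blow-up and satisfies $a(E)=1$. In such a presentation $E$ is the end of a leg $(-2,\dots,-2,-1-d)$ attached to a node of framing $-2$.
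\end{defn}

\begin{defn}
Choose a row of the table, an ordering of the $n_i$, and integers $p>n_3$, $r\ge2$. In the chain
\[
(\underbrace{-2,\dots,-2}_{p-n_3},\ \underline{-3},\ \underbrace{-2,\dots,-2}_{r-2},\ -1-d,\ -r)
\]
attach leaves of framings $-n_1,-n_2$ to the first vertex, and a leaf of framing $-p$ to the underlined vertex. Let $\cH$ be the union of the six two-parameter families obtained in this way.
\end{defn}

Our main result is the following.

\begin{thm}\label{t:main}
Let $\G$ be the minimal resolution graph of a rational surface singularity. Assume that $\G$ has at least two nodes and that $\G\notin\cE$. Then the following are equivalent.
\begin{enumerate}
\item $(Y_\G,\xi_\G)$ has a Stein $\Q$HD filling.
\item $(Y_\G,\xi_\G)$ has a weak symplectic $\Q$HD filling.
\item $\G\in\cH$.
\end{enumerate}
\end{thm}

Together with \cite{SSW,BS}, this lists all rational graphs outside $\cE$ which have a $\Q$HD filling. None of them has more than two nodes. It also removes the hypothesis of star shape from the comparison of smoothings and fillings in \cite[Theorem~1.6]{BS}.

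\begin{cor}\label{c:main}
Let $\G$ be any minimal negative definite tree with no node of framing $-2$. Then $(Y_\G,\xi_\G)$ has a weak symplectic $\Q$HD filling if and only if some singularity with graph $\G$ has a $\Q$HD smoothing.
\end{cor}

The class $\cE$ contains further examples. Take $n_3=k$ and $j\ge0$. In the chain
\[
(\underbrace{-2,\dots,-2}_{j},\ -3,\ \underline{-2},\ -2,\ -k-j-1)
\]
attach leaves $-n_1,-n_2$ to the first vertex and a leaf $-1-d$ to the underlined one. These three one-parameter families form a subset $\cH'\subset\cE$.

\begin{thm}\label{t:ex}
For every $\G\in\cH\cup\cH'$ the link $(Y_\G,\xi_\G)$ has a Stein $\Q$HD filling.
\end{thm}

\begin{rems}
(a) We do not obtain a complete classification. The graphs of $\cE\setminus\cH'$ are not decided here, and non-rational graphs are treated only in Corollary~\ref{c:main}.

(b) By \cite{BPSS}, no filling in Theorem~\ref{t:ex} is a Milnor fibre. By Theorem~\ref{t:main} the graphs of \cite{BPS} lie in $\cH\cup\cE$, and for those graphs existence is due to \cite{BPS}.
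\end{rems}

The obstruction works as follows. For suitable nontrivial characters, the twisted intersection form of a $\Q$HD filling $X$ has rank at most one, and its sign is dictated by the boundary. After adding some $2$-handles to $X$ we find a pseudoholomorphic $(-1)$-sphere. The sphere lifts to cyclic covers, and positivity of intersections determines the twisted square of its part in $X$ up to a single root of unity. Outside $\cH$ this conflicts with the sign or with the rank.

Several ingredients are borrowed. As in \cite{BS}, we close up the filling and look for $(-1)$-curves. Recording how these curves meet a few transverse disks comes from the theory of sandwiched singularities \cite{dJvS,PlS}. The twisted signatures are those of Casson and Gordon \cite{CG}. Characters of the Milnor fibre are used on the holomorphic side in \cite{PSh}, and $\Q$HD degenerations of elliptic surfaces are studied in \cite{CU}.

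Section~\ref{s:pre} collects preliminaries. Section~\ref{s:non} proves the nonexistence statement. Section~\ref{s:ex} constructs the fillings and completes the proofs.

\section{Preliminaries}\label{s:pre}

We write $Y=Y_\G$ and identify the vertices of $\G$ with the exceptional curves. The class of a meridian of $v$ is denoted by $\mu_v\in H_1(Y)$. The determinant of a graph means that of the negative of its intersection matrix.

\subsection{Symplectic geometric preliminaries}

A weak filling of a rational homology sphere can be deformed to a strong one \cite{OO}, so all fillings below are strong. In the next theorem a $J$-curve may be reducible, nonreduced or empty.

\begin{thm}[\cite{T,LL,Liu}]\label{t:sw}
Let $(Z,\omega)$ be a closed symplectic $4$-manifold with canonical class $K$, and let $J$ be a compatible almost complex structure.
\begin{enumerate}
\item[(a)] If $b_2^+>1$, then $K$ is represented by a $J$-curve.
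\item[(b)] If $b_2^+=1$, $b_1=0$ and $R^2=K\cdot R$, then $R$ or $K-R$ is represented by a $J$-curve.
\item[(c)] If $K\cdot[\omega]<0$, then $Z$ is rational or ruled. If moreover $b_2>2$, then $Z$ contains a symplectic $(-1)$-sphere.
\end{enumerate}
\end{thm}

Let $V$ be a normal projective surface with one singular point, and let $X$ be a filling of its link. With the Fubini--Study form, the complement of a small ball around the point has concave boundary. Gluing in a rescaled copy of $X$ gives a closed symplectic manifold $Z(V,X)$.

Suppose that the link is $Y$ and that $X$ is a $\Q$HD. Then $Z(V,X)$ and $V$ have the same rational homology and canonical class. The intersection form is Mumford's, obtained by projecting orthogonally to the exceptional curves. For a Weil divisor $x$ on $V$ put $\partial x=\sum_v(x\cdot v)\mu_v$, where the products are taken with the strict transform. If $\partial x$ vanishes in $H_1(X)$, then $x$ is an integral class on $Z(V,X)$.

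\begin{lem}\label{l:cover}
Let $\G$ be rational and let $X$ be a filling of $Y$. Then $H_1(Y)\to H_1(X)$ is onto, and $H^1(X,Y;\C_\chi)=0$ for every character $\chi$ of $H_1(X)$ of finite order.
\end{lem}

\begin{proof}
The link $Y$ is an L-space \cite{N}, so it is not a component of the disconnected convex boundary of a connected symplectic manifold \cite[Theorem~1.4]{OSz}. Applying this to finite covers of $X$, we see that no proper subgroup of finite index in $\pi_1(X)$ contains the image of $\pi_1(Y)$. This proves the first claim.

If $H^1(X,Y;\C_\chi)\neq0$, then the same holds over a finite field $\mathbb F$ to which $\chi$ is reduced. So there is a nonzero cocycle $c\colon\pi_1(X)\to\mathbb F$ vanishing on $\pi_1(Y)$. The stabilizer of $0$ for the action $x\mapsto\chi(g)x+c(g)$ is a subgroup of the excluded kind.
\end{proof}

\subsection{The families $\cA$, $\cB$ and $\cC$}

Let $\Z^n$ have the orthogonal basis $\epsilon_1,\dots,\epsilon_n$ with $\epsilon_i^2=-1$, and put $K=\sum\epsilon_i$. A tree with $n$ vertices is \emph{symplectic} if its lattice embeds in $\Z^n$ so that $v^2+K\cdot v=-2$ for every vertex $v$.

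\begin{thm}[\cite{SSW}]\label{t:ssw}
Let $P_\G$ be the plumbing on a minimal negative definite tree $\G$, and let $X$ be a $\Q$HD filling of $Y$. Then the embedding into $H_2(P_\G\cup-X)/\mathrm{torsion}$ makes $\G$ symplectic. Every minimal symplectic tree with at least two nodes lies in $\cA\cup\cB\cup\cC$.
\end{thm}

If a presentation contains $f$ vertex blow-ups, then by induction
\begin{equation}\label{e:f}
\sum_v(-v^2-3)=1-f .
\end{equation}
Thus $f$ depends only on the graph, and $f\geq1$ when there are two or more nodes. We regard the vertex created by an edge blow-up as the formal sum of the ends of the edge. Every vertex created by subdividing an edge $vw$ is then $\alpha v+\beta w$ with $\alpha,\beta$ coprime.

A presentation can be realized on an elliptic surface. Let $\mathsf E$ be an elliptic curve with an automorphism of order $k$, and let $\Z_k$ act on $\mathsf E\times\mathbb P^1$ by $(z,x)\mapsto(\zeta z,\zeta x)$. The minimal resolution of the quotient is a rational surface, fibred by $x^k$. The fibre over $0$ is the initial graph, with multiplicity $k$ on $C$ and $k/n_i$ on the leaves. It blows down to a Kodaira fibre of type IV, III or II, respectively.

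Perform the blow-ups of the presentation. Then blow up $d'\geq1$ general points of $E$, with exceptional curves $e_1,\dots,e_{d'}$. Let $W$ be the contraction of all the other components of the fibre. For $d'=d$ the singular point of $W$ has graph $\G$. Let $m(v)$ be the multiplicity of $v$ in the fibre $F$, and put
\[
m=m(E),\qquad a=a(E),\qquad e=\textstyle\sum e_j .
\]

\begin{lem}\label{l:W}
On $W$ we have $F\sim me$ and $K_W\sim-ae$. The singular point is rational if and only if $a>0$, and in this case $W$ is projective.
\end{lem}

\begin{proof}
The invariant form $dz\wedge dx/x^2$ has a double pole along $C$, simple poles along the three leaves, and no other zeros or poles. By induction it has a pole of order $a(v)+1$ along $v$, and of order $a$ along $e_j$. This gives the formula for $K_W$, and the one for $F$ is clear. Since the resolution is a rational surface, the geometric genus of the singular point equals $h^2(\mathcal O_W)=h^0(K_W)$. This vanishes exactly when $a>0$. Projectivity follows from \cite{A}.
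\end{proof}

\subsection{Outline of the proof of $(2)\Rightarrow(3)$}

Let $X$ be a $\Q$HD filling. We first find a presentation compatible with $H_1(X)$, and deduce from Theorem~\ref{t:sw}(c) that $a=1$. If $\G\notin\cE$ and $f=1$, this already gives $\G\in\cH$. For $f\ge2$ we use the characters of $H_1(X)$ which are trivial on everything created from the first vertex blow-up onwards. We compute the twisted form of $X$ twice, once from the signature of a torus link and once from an exceptional sphere. The two answers disagree except for one family of graphs, which a second sphere eliminates.

\section{Nonexistence of fillings}\label{s:non}

Throughout this section $\G$ is minimal and rational with at least two nodes, and $X$ is a $\Q$HD filling of $(Y,\xi_\G)$.

\subsection{The choice of a presentation}

\begin{prop}\label{p:pres}
The graph $\G$ has a presentation with the following property: whenever $u$ is created by blowing up the vertex $w$, we have $\mu_u=\mu_w$ in $H_1(X)$.
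\end{prop}

\begin{proof}
Use the embedding of Theorem~\ref{t:ssw}. A vector satisfies $x^2+K\cdot x=-2$ exactly when one of its coordinates lies in $\{1,-2\}$ and all the others lie in $\{0,-1\}$. Distinct vertices have nonnegative product, so each $\epsilon_i$ has coefficient $1$ in at most one vertex.

Since $\G$ is a tree, the sum $S$ of all vertices also satisfies this equation. By \eqref{e:f} we have $S^2=-(n+3-f)$. Suppose that $\epsilon_i$ had coefficient $1$ in $S$. It would then occur in a single vertex, and this vertex would have coefficient $1$ in the expansion of $K$ in terms of vertices. This is impossible, as these coefficients are nonpositive on a minimal graph. Hence $S$ has a coordinate $-2$, and exactly $f$ zero coordinates, say the first $f$.

For $i\le f$, therefore, $\epsilon_i$ occurs with coefficient $1$ in a vertex $u_i$, with coefficient $-1$ in a vertex $w_i$, and nowhere else. The $u_i$ are distinct. Cutting a cycle representing $\epsilon_i$ along $Y$ shows that $\mu_{u_i}=\mu_{w_i}$ in $H_1(X)$. It remains to find a presentation whose vertex blow-ups create $u_i$ from $w_i$.

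Add a basis vector $\epsilon'$ and a vertex $\epsilon'-\epsilon_i$, and replace $w_i$ by $w_i-\epsilon'$. The result is again a minimal symplectic tree, and the operation can be repeated with $\epsilon'$. In this way attach to each $u_i$ a chain of $N_i$ vertices of framing $-2$, lowering the framing of $w_i$ by $N_i$. Choose
\[
N_i>f+\max_{v\in\G}|v^2|+N_1+\dots+N_{i-1}.
\]
By Theorem~\ref{t:ssw} the new tree has a presentation, and by \eqref{e:f} this presentation contains $f$ vertex blow-ups.

Fix $i$, put $N=N_i$, and let $z_1,\dots,z_N$ be the chain at $u_i$, with $z_N$ a leaf. An initial leaf of final framing $-2$ remains adjacent to $C$. So $z_N$ is not an initial leaf, and is created by blowing up a vertex $y_i$. If $z_N$ were the last vertex created, then $y_i=z_{N-1}$ would have been a leaf when it was created. Continuing along the chain, all the $z_j$ would come from vertex blow-ups, contrary to $N>f$.

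Suppose that $z_N,\dots,z_j$ have just been created, with $z_j$ adjacent to $y_i$. Blowing up $z_j$ would make its valency too large, and the framing of $z_{j+1}$ is already $-2$. So the next blow-up, if there is one, is at the edge $y_iz_j$. The new vertex stays adjacent to $z_j$, so it is $z_{j-1}$, or $u_i$ when $j=1$. The presentation cannot stop at $1<j<N$, since $y_i=z_{j-1}$ would have framing at most $-3$. Thus the whole chain is created in consecutive steps, and $y_i$ has framing less than $-N_i$.

By the choice of the $N_i$, it follows that $y_i\in\{w_i,\dots,w_f\}$. The $y_i$ are distinct, so descending induction gives $y_i=w_i$. In particular $y_i\ne u_i$, so $u_i$ is created immediately after $z_1$. Now replace, for each $i$, the blow-ups creating $z_N,\dots,z_1,u_i$ by a single blow-up of the vertex $w_i$. This is the required presentation of $\G$.
\end{proof}

We fix this presentation. Let $A$ be the last vertex which is blown up, and let $L$ be the vertex this creates.

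\begin{prop}\label{p:a}
We have $a=1$. Either $E=L$, so that $\G\in\cE$, or
\[
a(A)=1\quad\text{and}\quad E=A+(r-1)L\quad\text{for some } r\geq2 .
\]
\end{prop}

\begin{proof}
Write $E=\alpha A+\beta L$, with $\alpha\ge0$ and $\beta\ge1$ coprime. By Lemma~\ref{l:W},
\[
a=(\alpha+\beta)\,a(A)-\beta>0 .
\]
Take $d'=d$. The total transform of $L$ contains each $e_j$ with coefficient $\beta$. It has product $1$ with $A$, product $-1$ with $L$, and product $0$ with the other vertices. Hence $\partial(\beta e)=\mu_A-\mu_L$, and $\beta e$ is an integral class on $Z=Z(W,X)$.

On the other hand $K_Z=-ae$ pairs negatively with the symplectic class, and $b_2(Z)>2$ because of the fibre at infinity. By Theorem~\ref{t:sw}(c) there is a $(-1)$-sphere in $Z$, and its product with $e$ is $1/a$. So $a$ divides $\beta$.

If $a(A)\ge2$, then $a\ge2\alpha+\beta$, which forces $\alpha=0$ and $a=\beta=1$. Otherwise $a(A)=1$, and $a=\alpha$ is coprime to $\beta$. So $a=\alpha=1$.
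\end{proof}

Assume from now on that $\G\notin\cE$. Then $A$ has framing $-3$ and carries the leg $(-2,\dots,-2,-1-d,-r)$, which has $r$ vertices and ends with $E$ and $L$.

If $f=1$, then $A$ arises from edge blow-ups only. Since $a(A)=1$, we have $A=C+jL_0$ for an initial leaf $L_0$, and $j\ge1$ because there are two nodes. This is the graph of $\cH$ with $p=n_3+j$. For the rest of the section we assume that $f\geq2$ and seek a contradiction.

\subsection{The twisted intersection form}

Since $a=1$, the class $\partial e$ is dual to $c_1(\xi_\G)$, so it vanishes in $H_1(X)$. The linking form of $Y$ vanishes on the kernel of $H_1(Y)\to H_1(X)$, and the linking number of $\partial e$ with $\mu_v$ is $m(v)/m$ up to an overall sign. By Lemma~\ref{l:cover} we obtain a homomorphism
\[
\varphi\colon H_1(X)\to\Z_m,\qquad\varphi(\mu_v)=m(v).
\]
It is onto, because some initial leaf has multiplicity one.

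Let $G$ be the first vertex which is blown up, and put $M=m(G)$. Then $G=\alpha C+\beta L_0$ for an initial leaf $L_0$, with $\alpha=a(G)\geq1$. In particular
\begin{equation}\label{e:M}
M\geq k\,a(G).
\end{equation}
The vertices created after $G$ form a component $\Theta$ of $\G-G$, and their multiplicities are divisible by $M$. We call
\[
t=e^{2\pi i j/M},\qquad 1\le j\le\lceil M/k\rceil,
\]
\emph{admissible}. We write $H_*(\,\cdot\,;t)$ for homology twisted by the character $t^\varphi$.

Enlarge $\G$ to a tree $\G^+$ by attaching new vertices to $\Theta$, and let $\Theta^+$ be the enlarged branch. Replacing $P_\G$ by $X$ inside $P_{\G^+}$ gives a manifold $X^+$. It is obtained from $X$ by attaching one $2$-handle for each new vertex, and the character extends to it. A class $R\in H_2(X^+;t)$ has an image $\underline R\in H_2(X^+,X;t)$, which is a complex linear combination of the new vertices. For such combinations let $\langle x,y\rangle_\Theta$ be the Hermitian product, computed in the lattice of $\Theta^+$, of their projections to $\Theta^\perp$. Define $\langle x,y\rangle_\G$ in the same way, using $\G\subset\G^+$.

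\begin{lem}\label{l:split}
For admissible $t$, the space $H_2(X^+;t)$ is the orthogonal sum of the image of $H_2(X;t)$ and a copy of the span of the new vertices with the form $\langle\ ,\ \rangle_\Theta$. Thus the components $R_X,R'_X$ of two classes in the first summand satisfy
\[
R_X\cdot R'_X=R\cdot R'-\langle\underline R,\underline R'\rangle_\Theta .
\]
\end{lem}

\begin{proof}
The handles are attached to the part $U$ of $Y$ lying over $\Theta$, where the character is trivial. Dehn filling $U$ along $\mu_G$ gives $Y_\Theta$.

Let $u$ be the neighbour of $G$ in the direction of $L_0$. We have $\gcd(M,m(u))=m(L_0)\le k/2$ and $j<2M/k$, so $t^{m(u)}\neq1$. Hence the torus over the edge $Gu$ has no twisted homology. Consequently $\mu_G\subset\partial U$ bounds a twisted chain $\Sigma$ in $Y\setminus\operatorname{int}U$.

Close up the core of each handle by a rational chain in $Y_\Theta$, and replace the meridian disks of the Dehn filling by $\Sigma$. The resulting cycles split the map $R\mapsto\underline R$ and are orthogonal to $H_2(X;t)$. Push the closing chains to different levels of a collar of $Y$. All intersections then occur over $U$ or in the handles. They are therefore the same as in the cobordism built on $Y_\Theta$, whose form is $\langle\ ,\ \rangle_\Theta$.
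\end{proof}

\begin{prop}\label{p:sign}
Let $t=e^{2\pi i\theta}$ be admissible, with $\theta=j/M$. The intersection form on $H_2(X;t)$ has rank at most one. It is positive semidefinite if $\theta\le1/k$, and negative semidefinite if $\theta\geq1/k$.
\end{prop}

\begin{proof}
Take $e_1,\dots,e_d$ as the new vertices, and call the resulting manifold $X'$. Here $\Theta^+$ blows down to a point, so the second summand in Lemma~\ref{l:split} is negative definite of rank $d$. The ordinary signature of $X'$ is $1-d$.

The boundary of $X'$ is the torus bundle around the Kodaira fibre. It is obtained by surgery on the torus link $T=T_{3,3}$, $T_{2,4}$ or $T_{2,3}$, and $\varphi$ sends every meridian of $T$ to $1$. The linking matrix $\Lambda$ has signature $1-d$, and its entries add up to $F^2=0$. In this situation the formula of \cite[Lemma~3.1]{CG} reads
\[
\sigma_t(X')-\sigma(X')=\sigma_T(t)-\operatorname{sign}\Lambda ,
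\]
where $\sigma_T$ is the Levine--Tristram signature. Note that $\theta<2/k\le1-1/k$. In this range $\sigma_T(t)$ equals $1-d$, $-d$ or $-1-d$, according as $\theta$ is less than, equal to or greater than $1/k$. Hence $\sigma_t(X)$ equals $1$, $0$ or $-1$, respectively.

If $\theta\ne1/k$, then $t$ is not an eigenvalue of the monodromy, so $H_*(\partial X';t)=0$. By Lemma~\ref{l:cover} and duality, $H_3(X;t)=0$. Therefore $H_3(X';t)=0$, and by duality $H_1(X';t)=0$. So $\dim H_2(X';t)=\chi(X')=d+1$, and the claim follows.

If $\theta=1/k$, then $k$ divides $m$. Let $\widehat W$ be the projective surface which is $\mathsf E\times\mathbb P^1$ away from $x=0$, and near $x=0$ is the normalization of $W$ in the function field of $\mathsf E\times\mathbb P^1$. It is unramified over $e$, so $-K_{\widehat W}$ is effective and nonzero. The link of its singular point is filled by the $k$-fold cover $\widehat X$ of $X$ defined by $\varphi$. A general hyperplane section $H$ survives in $Z(\widehat W,\widehat X)$, and satisfies $H^2>0$ and $K\cdot H<0$. By Theorem~\ref{t:sw}(a) this manifold has $b_2^+=1$, so $b_2^+(\widehat X)=0$. The form on $H_2(X;t)$ is thus semidefinite of signature zero, and it vanishes.
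\end{proof}

\subsection{Exceptional spheres}

Now form $\G^+$ by attaching to $L$ a chain $B_0,B_1,\dots,B_s$ with framings
\[
(-1,\ \underbrace{-2,\dots,-2}_{r-2},\ -3,\ \underbrace{-2,\dots,-2}_{d-2}).
\]
For $d=1$ the chain stops just before the vertex $-3$. The enlarged leg at $A$ blows down completely, leaving $A$ with framing $-2$.

Let $W_1$ be the surface of Lemma~\ref{l:W} for the presentation stopped at $A$, with $d'=1$. Then $\G^+$ is the exceptional graph of a resolution of $W_1$. Contracting only $\G$ gives a projective surface $W^+\to W_1$. Put $Z^+=Z(W^+,X)$. We take for $X^+\subset Z^+$ the part lying over a small ball around the singular point of $W_1$, the filling being inserted in a much smaller ball. The cocore $D$ of the handle $B_s$ can be taken to be a holomorphic disk.

Choose a compatible $J$ on $Z^+$ which is the complex structure outside a small neighbourhood $\Omega$ of $X$, and is generic in $\Omega$.

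\begin{lem}\label{l:sphere}
Suppose that $R\in H_2(X^+)$ satisfies $R^2=K\cdot R=-1$ and $R\cdot B_i\geq0$ for $i\geq1$. Then, modulo torsion, $R$ is represented by an embedded $J$-holomorphic sphere in $X^+$.
\end{lem}

\begin{proof}
Let $H$ be a smooth hyperplane section of $W_1$ missing the ball. Since $a(A)=1$, we have $(K-R)\cdot H=K\cdot H<0$. So $K-R$ is not represented by a $J$-curve, and by Theorem~\ref{t:sw}(b) the class $R$ is.

Every component $Q$ of this curve satisfies $Q\cdot H=0$. Each point outside the ball lies on a hyperplane section missing the ball, and all components of such a section have positive product with $H$. Positivity of intersections therefore gives $Q\subset X^+$. The form of $X^+$ is negative definite, so $Q^2<0$.

If $Q$ misses $\Omega$, it is one of $B_1,\dots,B_s$. Otherwise genericity gives $Q^2\ge K\cdot Q$, and by the adjunction inequality $Q$ is an embedded $(-1)$-sphere. Since $R^2<0$, some component has $R\cdot Q<0$, and it must be of the second kind. The Cauchy--Schwarz inequality now gives $R=Q$.
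\end{proof}

Put $P=dr$ and $x_0=B_0$. Let $x_1$ be the combination of $B_0,\dots,B_s$ which has coefficient $1$ at $B_s$ and is orthogonal to $B_1,\dots,B_s$. Starting from $B_0$, its coefficients are the positive terms of
\[
rd-1,\ (r-1)d-1,\ \dots,\ 2d-1,\ d-1,\ d-2,\ \dots
\]
In the lattice of $\G^+$ we thus have
\[
x_0^2=-1,\quad x_0\cdot x_1=-d,\quad x_1^2=-d(P-1),\quad x_0\cdot L=1,\quad x_1\cdot L=P-1 .
\]
Let $(N_{vw})$ be the inverse of minus the intersection matrix of $\G$ or of $\Theta$. For $x=zx_0+x_1$ with $|z|=1$, and with $\rho=|1-z|^2$, the corresponding form is
\begin{equation}\label{e:sq}
\langle x,x\rangle=-1-d(P+1-\rho)+\bigl(P^2-(P-1)\rho\bigr)N_{LL},
\qquad N_{LL}=\frac1r+\frac{N_{EE}}{r^2}.
\end{equation}

The graph $\G$ becomes degenerate when $E$ is given the framing $-1$. So for $\G$ we have $N_{EE}=1/d$, and the class $R=x_0+x_1$ has square $-1$ in $X^+$. It is integral, since $\partial R=P\mu_L=d\mu_E=\partial e$. By the proof of Lemma~\ref{l:W}, the discrepancy of a vertex $v$ of $\G$ is $m(v)/m-a(v)-1$. For $L$ this is $1/r-1$, and therefore
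\[
K\cdot R=(-P+d-1)+P(1-1/r)=-1 .
\]

By Lemma~\ref{l:sphere}, $R$ is an embedded $J$-holomorphic sphere. By positivity of intersections it meets $D$ once and $B_1$ once, and misses $B_2,\dots,B_s$. (If $s=0$, it meets $D$ with total multiplicity two.) Lift $R$ to the $\Z_M$-cover of $X^+$. The twisted intersection numbers with $D,B_s,\dots,B_1$ successively determine all coefficients of $\underline R$. For a suitable lift we get
\[
\underline R=t^cx_0+x_1,
\]
where $c\in\Z_M$ does not depend on $t$. Since $R$ is embedded, its twisted square is $-1$.

It remains to evaluate \eqref{e:sq} for $\Theta$. Let $\Theta_0$ be this branch at the moment when $A$ is created; it contains $A$ because $f\ge2$. Put
\[
q=1+\det(\Theta_0-A).
\]
The graph $\Theta_0$ comes from a sequence of infinitely near blow-ups of a smooth point. So $\det\Theta_0=1$, and $q-1$ is the sum of the squares of the multiplicities, at the centres, of a curve transverse to $A$. In particular
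\begin{equation}\label{e:q}
q-1\geq\#\Theta_0\geq1 .
\end{equation}
Expanding along the leg gives $\det(\Theta-E)=r(rq-1)$ and
\[
\Delta:=\det\Theta=1+dr(rq-1).
\]
So for $\Theta$ we have $N_{EE}=r(rq-1)/\Delta$. Substituting in \eqref{e:sq} and applying Lemma~\ref{l:split}, we obtain the key formula
\begin{equation}\label{e:key}
R_X\cdot R_X=\frac{d-q\,|1-t^c|^2}{\Delta}\qquad\text{for all admissible } t.
\end{equation}

\begin{rem}
For $\G\in\cH$ the same computation gives \eqref{e:key} with $q=1$. Since $d=|1-e^{2\pi i/k}|^2$, the choice $c=1$ then produces exactly the signs of Proposition~\ref{p:sign}.
\end{rem}

\begin{prop}\label{p:11}
We have $c\neq0$ and $(k,M,q)=(6,11,3)$.
\end{prop}

\begin{proof}
For $j=\lceil M/k\rceil$ the right side of \eqref{e:key} must be nonpositive, so $c\ne0$. Put $z=e^{2\pi ic/M}$ and $h=\lfloor M/k\rfloor\geq1$. Proposition~\ref{p:sign} gives
\[
|1-z^j|^2\le d/q\le3/2\qquad(1\le j\le h).
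\]
All these powers have argument less than $\pi/2$ in absolute value, so $\arg z^h=h\arg z$. Since $|\arg z|\geq2\pi/M$, it follows that
\begin{equation}\label{e:sin}
4\sin^2(\pi h/M)\le d/q .
\end{equation}

If $q=2$, then by \eqref{e:q} the vertex $A$ is created by blowing up $G$. So $a(G)=2$, and \eqref{e:M} gives $h\geq2$ and $h/M\ge2/(3k-1)$. For $k=3,4,6$ the left side of \eqref{e:sin} is then at least $2$, $1.16$, $0.52$. The right side is $3/2$, $1$, $1/2$, a contradiction.

So $q\ge3$. In general $h/M\ge1/(2k-1)$, and the left side is at least $1.38$, $0.75$, $0.31$. This leaves only $k=6$ and $q=3$. If $M\ne11$, then $h/M\geq1/10$ and the left side exceeds $0.38$, again a contradiction.
\end{proof}

\subsection{The remaining family}

\begin{prop}\label{p:last}
The case $(k,M,q)=(6,11,3)$ does not occur.
\end{prop}

\begin{proof}
Here $d=1$, and $a(G)=1$ by \eqref{e:M}. Let $L'$ be created by blowing up $G$. Since $a(A)=1$ and $\#\Theta_0\le2$, we must have $A=G+L'$. So $\Theta$ is the chain
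\[
(-2,\ -3,\ \underbrace{-2,\dots,-2}_{r-1},\ -r)
\]
with ends $L'$ and $L$, and $\Delta=3r^2-r+1$. Eliminating the rest of $\G$ amounts to raising the framing of $A$ by $m(G)/m(A)=1/2$. Hence
\[
(N_{LL},N_{LL'},N_{L'L'})=
\begin{cases}
\dfrac1\Delta\,(3r+2,\ 1,\ 2r^2-r+1)&\text{for }\Theta,\\[2mm]
\dfrac1{4r^2}\,(4r+4,\ 2,\ \Delta)&\text{for }\G .
\end{cases}
\]

Add to $\G^+$ one more $(-1)$-vertex $B'$, attached to $L'$. The whole branch at $G$ now blows down. Since $a(G)=1$, the preceding subsection applies with $W_1$ defined by the presentation stopped at $G$. We again obtain the sphere $R$, with $c\neq0$.

Consider $R'=2B'+x_1$. We have $\partial R'=\mu_A+(r-1)\mu_L$. In $H_1(X)$ this equals $r\mu_L=0$ by Proposition~\ref{p:pres}, so $R'$ is integral. The values for $\G$ above give $R'^2=-1$ and $R\cdot R'=0$. The discrepancy of $L'$ is $\frac1{2r}-1$, which gives $K\cdot R'=-1$. By Lemma~\ref{l:sphere}, $R'$ is an embedded $J$-holomorphic sphere. It is disjoint from $R$ and from $B_1,\dots,B_s$. It meets $D$ once, and the cocore of $B'$ with total multiplicity two.

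Take $t=e^{2\pi i/11}$, $z=t^c$ and $\rho=|1-z|^2$. By \eqref{e:key} and Proposition~\ref{p:sign}, we have $0<\rho\le1/3$. For a suitable lift $\underline R'=\gamma B'+x_1$, where $\gamma$ is a sum of two roots of unity. Lemma~\ref{l:split} gives
\begin{align*}
\Delta\,R_X\cdot R_X&=1-3\rho,\\
\Delta\,R'_X\cdot R'_X&=r^2(|\gamma|^2-3)+(r-1)(4-2\operatorname{Re}\gamma),\\
\Delta\,R_X\cdot R'_X&=(z+r-1)(3-\bar\gamma).
\end{align*}
Using $|z+r-1|^2=r^2-(r-1)\rho$, the Gram determinant of $R_X,R'_X$ simplifies to
\[
\frac{\rho\,(3-|\gamma|^2)-(4-2\operatorname{Re}\gamma)}{\Delta}.
\]
It vanishes by Proposition~\ref{p:sign}. Therefore
\[
0\le4-2|\gamma|\le\rho\,(3-|\gamma|^2)\le1-\tfrac13|\gamma|^2 .
\]
This implies $(|\gamma|-3)^2\le0$, contradicting $|\gamma|\le2$.
\end{proof}

\section{Existence of fillings}\label{s:ex}

\subsection{Rational open books}

Let $\Pi$ be a finite subset of a flat torus. We consider diffeomorphisms which preserve $\Pi$ and are translations near each of its points, up to isotopy through such maps. When we describe one by a motion of points, small disks around the points are understood to move by parallel translation. The positive Dehn twist along $c$ is denoted by $T_c$.

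Such a map $\phi$ defines a rational open book in the sense of \cite{BEV}. Its page $\Sigma$ is the complement of the small disks. The mapping torus is closed up by solid tori whose meridians are the closed orbits on its boundary. The open book supports a unique contact structure \cite[Theorem~1.7]{BEV}.

\begin{lem}\label{l:fill}
Let $\phi=\tau T_{c_0}\cdots T_{c_d}$. Suppose that $\tau$ is a translation of order $m$, that $\Pi$ consists of $d$ orbits of $\tau$, and that the $c_i$ are nonseparating. Then the supported contact structure has a Stein filling of Euler characteristic one.
\end{lem}

\begin{proof}
Let $\Z_m$ act on the Stein domain $\Sigma\times D^2$ by $(\tau^{-1},e^{2\pi i/m})$. The action is free. The quotient is a Stein domain of Euler characteristic $-d$, and its boundary is supported by the open book with monodromy $\tau$. Realize the $c_i$ as Legendrian curves on distinct pages and attach Stein handles along them. As for ordinary open books, each handle composes the monodromy with $T_{c_i}$; the argument takes place away from the binding.
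\end{proof}

Suppose that $\Pi$ is a single orbit of $\phi$. The \emph{$(P,Q)$-cable} of $\phi$ is obtained by replacing every point with a cluster of $P$ points, and composing with $\delta^Q$. Here $\delta$ is the counterclockwise cyclic shift of one cluster. The conjugacy class of the cable does not depend on the cluster chosen.

\begin{lem}\label{l:rel}
Let $\gamma$ be an oriented nonseparating simple closed curve. Suppose that it crosses the disk of a cluster in one arc containing all points of the cluster, and meets no other marked point. Let $\pi_\gamma$ move each of these points to the next one along $\gamma$, and let $c$ be the push-off of $\gamma$ to the right. Then
\[
\delta^{-1}T_c=\pi_\gamma T_{c'}
\]
for a nonseparating curve $c'$.
\end{lem}

\begin{proof}
Both $\delta^{-1}$ and $\pi_\gamma$ advance all points but the last along the arc. Under $\delta^{-1}$ the last point returns on the right of the arc, while under $\pi_\gamma$ it continues along $\gamma$. So $\delta\pi_\gamma$ pushes the last point along the simple loop which follows $\gamma$ and passes to the right of the other points. This loop has rotation number zero. The push is therefore $T_cT_{c'}^{-1}$, where $c$ and $c'$ are its right and left push-offs.
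\end{proof}

\subsection{The monodromy}

Put $n=k/n_3$. On $\mathbb R^2/\Z^2$ let $\tau_0$ be the translation by $(1/n,0)$, and mark the orbit of the origin. Let $\mathsf a$ be a horizontal circle missing the marked points, and let $\mathsf b$ be a vertical circle just to the right of the origin. Put
\[
\phi_0=\tau_0T_{\mathsf b}T_{\mathsf a}^d .
\]

\begin{prop}\label{p:mon}
For $\G\in\cH$, the structure $\xi_\G$ is supported by the $(dr,-d)$-cable of the $(p,-1)$-cable of $\phi_0$. For $\G\in\cH'$ it is supported by the $(d,-d)$-cable of the $(p,-2)$-cable of $\phi_0$, where $p=2k+2j+1$.
\end{prop}

\begin{proof}
The function $x^k$ on $W$ has divisor $me$ near the singular point. Its $m$-th root defines a cyclic cover of the germ, unramified off the singular point, on which the root has reduced divisor. By \cite{CNP} the Milnor open book of the root supports the Milnor fillable structure of the cover. Averaging an adapted contact form over $\Z_m$, we see that $\arg x^k$ defines a rational open book supporting $\xi_\G$. Its page is a smooth fibre of $W$ with the tubes around $d$ disks removed, one disk transverse to each $e_i$.

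Let $L_0$ be the initial leaf of framing $-n_3$, and centre the coordinate $z$ of $\mathsf E$ at a corresponding point. Then $s=x^{n_3}$ and $y=z/x$ are coordinates near $L_0\setminus C$, with $L_0=\{s=0\}$ and $x^k=s^n$. The orders of $(s,y)$ are $(n_3,-1)$ along $C$ and $(1,0)$ along $L_0$.

The second node has orders $(p,-1)$ for $\cH$ and $(p,-2)$ for $\cH'$. In the first case write $s=u^p$. Blowing up the point $uy=1$ of this node gives a chart $(u,\,y-u^{-1})$ of the same kind, in which $E$ has orders $(r,-1)$. Continuing in this way in both cases, we find coordinates $(\sigma,\eta)$ near $e_i=\{\sigma=0\}$ such that
\[
\begin{array}{lll}
s=\sigma^{pr},& y=\sigma^{-r}+\lambda_i\sigma^{-1}+\eta&\quad\text{for }\cH,\\
s=\sigma^{p},& y=\sigma^{-2}+\lambda_i\sigma^{-1}+\eta&\quad\text{for }\cH'.
\end{array}
\]
We may take the $\lambda_i^r$, respectively the $\lambda_i$, to be the $d$-th roots of unity. The tubes $|\eta|\le1$ move by parallel translation in the $y$-plane. So the monodromy is the stated iterated cable of a map $\psi$, namely the monodromy of the fibre with the $n$ points $y=0$ marked and framed by $y$.

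The map $\psi$ is the clockwise rotation of order $k$, adjusted near an orbit of size $n$. As $y=z/x$, its $k$-th power is the product $T_\partial$ of the twists around the marked points. We claim that also $\phi_0^k=T_\partial$. Write $\mathsf a,\mathsf b_1,\dots,\mathsf b_n$ for the twists along $\mathsf a$ and the translates of $\mathsf b$. Up to conjugation, $\phi_0^k$ is one of
\[
(\mathsf{ab}_1)^6,\quad(\mathsf a^2\mathsf b_1)^4,\quad(\mathsf a^3\mathsf b_1)^3,\quad(\mathsf{ab}_1\mathsf{ab}_2)^3,\quad(\mathsf a^2\mathsf b_1\mathsf a^2\mathsf b_2)^2,\quad(\mathsf{ab}_1\mathsf{ab}_2\mathsf{ab}_3)^2 .
\]
The braid relations and conjugation turn these into $(\mathsf b_1\mathsf a)^6$, $(\mathsf b_1\mathsf b_2\mathsf a)^4$ or $(\mathsf b_1\mathsf b_2\mathsf b_3\mathsf a)^3$. Each of these equals $T_\partial$, by the chain and star relations \cite{Ge}.

Thus $\phi_0$ is periodic once the framings are forgotten. It acts on homology as the monodromy of the Kodaira fibre, so it is conjugate to the same rotation as $\psi$. An orbit of size $n<k$ of this rotation is unique up to symmetry. Finally, the equality of the $k$-th powers shows that the framings agree up to conjugation. So $\psi$ is conjugate to $\phi_0$.
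\end{proof}

\subsection{The families $\cH$ and $\cH'$}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
A Stein filling of a rational homology sphere has $b_1=b_3=0$, so it is a $\Q$HD if its Euler characteristic is one. It therefore suffices to bring the monodromies of Proposition~\ref{p:mon} to the form required in Lemma~\ref{l:fill}.

\smallskip
\noindent{\bf The family $\cH$.} Spread each cluster of the first cable evenly along its vertical circle $x=i/n$, without crossing $\mathsf a$. By Lemma~\ref{l:rel},
\[
\tau_0\,\delta^{-1}T_{\mathsf b}T_{\mathsf a}^d=\tau_0\,\pi\,T_{\mathsf b'}T_{\mathsf a}^d,
\qquad \tau_0\pi(x,y)=\bigl(x+\tfrac1n,\ y+g(x)\bigr).
\]
Here $g=1/p$ near $0$, and $g=0$ near the other points $i/n$. Away from these points $g$ may be changed freely, so we may assume that $\sum_ig(x+i/n)=1/p$ for all $x$. A vertical shear then conjugates $\tau_0\pi$ to the translation
\[
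\tau_1=\Bigl(\frac1n,\frac1{np}\Bigr).
\]
The shear displaces the columns relative to one another by at most $(n-1)/np$, which is less than $1/p$. Hence the image of $\mathsf a$ is still isotopic to a horizontal circle in the complement of the marked points. These $np$ points form an orbit of $\tau_1$, and now lie at distinct heights.

For the second cable, spread each cluster of $dr$ points evenly along its horizontal circle. Let $\delta$ act on the cluster just below $\mathsf a$. It commutes with $T_{\mathsf a}$, so Lemma~\ref{l:rel} gives
\[
\tau_1\,\delta^{-d}\,T_{\mathsf b'}T_{\mathsf a}^d
=\tau_1(\delta^{-1}T_{\mathsf a})^d\,T_{\mathsf b''}
=\tau_1(\pi'T_{\mathsf a'})^d\,T_{\mathsf b''}
=\tau_1\pi'^{\,d}\,T_{c_0}\cdots T_{c_d},
\]
with all curves nonseparating. The map $\pi'^{\,d}$ turns one horizontal circle by $-1/r$. As before, a horizontal shear conjugates $\tau_1\pi'^{\,d}$ to the translation by $\bigl(\frac1n-\frac1{npr},\frac1{np}\bigr)$. This translation has order $npr$ and has $d$ orbits of marked points, as required.

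\smallskip
\noindent{\bf The family $\cH'$.} Here $n=1$ and $p$ is odd. Cut the torus along $\mathsf a$ and $\mathsf b$ into a square. Place the $p$ clusters, of $d$ points each, on its antidiagonal, numbered from lower right to upper left. Let $\delta$ be the cyclic shift of the clusters, and let $\hat\delta$ be that of all $dp$ points. Then $\hat\delta^d$ is $\delta$ composed with a full twist of one cluster. By Lemma~\ref{l:rel} the monodromy is
\[
\delta^{-1}T_{\mathsf b}\,(\hat\delta^{-1}T_{\mathsf a})^d=\pi_2\pi_1\,T_{c_0}\cdots T_{c_d}.
\]
Each $\pi_i$ advances the clusters by one step. Under $\pi_1$ the last cluster leaves through the left side and returns through the right side. Under $\pi_2$ it leaves through the top and returns through the bottom.

Push the odd clusters slightly below the antidiagonal and the even ones slightly above it. Then $\pi_2\pi_1$ advances each of these two rows by one step. The last odd cluster passes through the left side to the first even position. The last even cluster passes through the top to the first odd position. These tracks form a single simple closed curve of class $(-1,1)$. So $\pi_2\pi_1$ is the cyclic shift of $p$ clusters along a nonseparating curve. This is conjugate to a translation of order $p$ with $d$ orbits of marked points.
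\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The implication $(1)\Rightarrow(2)$ is clear, and $(3)\Rightarrow(1)$ is part of Theorem~\ref{t:ex}. Assume (2). Propositions~\ref{p:11} and \ref{p:last} exclude $f\ge2$. For $f=1$ we saw after Proposition~\ref{p:a} that $\G\in\cH$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
The Milnor fibre of a $\Q$HD smoothing is a $\Q$HD filling. For linear and star-shaped graphs the converse is contained in \cite{SSW,BS}.

Suppose that $\G$ has a $\Q$HD filling and at least two nodes, and choose a presentation. Since no node has framing $-2$, every vertex blow-up is followed by an edge blow-up. By induction $a(v)\geq0$ for all $v$, and $a(v)\geq1$ for every $v$ created by an edge blow-up. So $a(E)\geq1$, and $\G$ is rational by Lemma~\ref{l:W}. Theorem~\ref{t:main} now gives $\G\in\cH\cup\cE$. Every such graph has a node of framing $-2$, a contradiction.
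\end{proof}

\begin{thebibliography}{BPSS}

\bibitem[A]{A} M. Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. 84 (1962).

\bibitem[BEV]{BEV} K. Baker, J. Etnyre and J. Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. 90 (2012).

\bibitem[BPSS]{BPSS} M. Beke, H. Park, D. Shin and A. Stipsicz, \emph{Normal complex surface singularities with rational homology disk smoothings}, arXiv:2610.20991.

\bibitem[BPS]{BPS} M. Beke, O. Plamenevskaya and L. Starkston, \emph{An unexpected rational blowdown}, arXiv:2510.00115.

\bibitem[BS]{BS} M. Bhupal and A. Stipsicz, \emph{Weighted homogeneous singularities and rational homology disk smoothings}, Amer. J. Math. 133 (2011).

\bibitem[CU]{CU} M. Canedo and G. Urz\'ua, \emph{Rational homology disk degenerations of elliptic surfaces}, arXiv:2605.06668.

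\bibitem[CG]{CG} A. Casson and C. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. 32, Part 2 (1978).

\bibitem[CNP]{CNP} C. Caubel, A. N\'emethi and P. Popescu-Pampu, \emph{Milnor open books and Milnor fillable contact 3-manifolds}, Topology 45 (2006).

\bibitem[dJvS]{dJvS} T. de Jong and D. van Straten, \emph{Deformation theory of sandwiched singularities}, Duke Math. J. 95 (1998).

\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth 4-manifolds}, J. Differential Geom. 46 (1997).

\bibitem[Ge]{Ge} S. Gervais, \emph{A finite presentation of the mapping class group of a punctured surface}, Topology 40 (2001).

\bibitem[LL]{LL} T.-J. Li and A.-K. Liu, \emph{General wall crossing formula}, Math. Res. Lett. 2 (1995).

\bibitem[Liu]{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996).

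\bibitem[N]{N} A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. 9 (2005).

\bibitem[OO]{OO} H. Ohta and K. Ono, \emph{Simple singularities and topology of symplectically filling 4-manifold}, Comment. Math. Helv. 74 (1999).

\bibitem[OSz]{OSz} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

\bibitem[PSh]{PSh} H. Park and D. Shin, \emph{Positivity of Wahl defects and specialization of reflexive powers of the canonical sheaf}, arXiv:2610.21092.

\bibitem[PSt]{PSt} H. Park and A. Stipsicz, \emph{Smoothings of singularities and symplectic surgery}, J. Symplectic Geom. 12 (2014).

\bibitem[PlS]{PlS} O. Plamenevskaya and L. Starkston, \emph{Sandwiched singularities and nearly Lefschetz fibrations}, arXiv:2507.21293.

\bibitem[SSW]{SSW} A. Stipsicz, Z. Szab\'o and J. Wahl, \emph{Rational blowdowns and smoothings of surface singularities}, J. Topol. 1 (2008).

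\bibitem[T]{T} C. Taubes, \emph{$SW\Rightarrow Gr$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996).

\bibitem[W]{W} J. Wahl, \emph{On rational homology disk smoothings of valency 4 surface singularities}, Geom. Topol. 15 (2011).

\end{thebibliography}

\end{document}
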